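\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Hmo}{\mathrm{Hmo}}
\newcommand{\Mod}{\mathrm{Mod}}
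\newcommand{\Bott}{\mathrm{Bott}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\perf}{\mathrm{perf}_{\mathrm{dg}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Realizations of dg categories via a Bott telescope]{Modified mixed realizations of dg categories\\ via a Bott telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada proved that the mixed realizations of schemes extend to dg categories once the Tate motive is trivialized. We give a short proof based on an explicit formula: take the Voevodsky motive of the presheaf of homotopy $K$-theory with coefficients in the dg category, and invert the Bott map. The proof uses neither noncommutative motives, nor modules over motivic ring spectra, nor the Chern character. It covers smooth schemes over a perfect field and all schemes of finite type in characteristic zero.
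\end{abstract}

\maketitle

\section{Realizations of dg categories}

Fix a perfect field $k$ and a commutative $\bbQ$-algebra $R$. Let $\Sch(k)$ be the category of $k$-schemes of finite type and $\Sm(k)$ the full subcategory of smooth ones. We write $\DM(k;R)$ for Voevodsky's big category of motives, $\bbT:=R(1)[2]$ for the Tate motive, and $M(X)$ for the motive of $X$. This motive is geometric, and so has a dual $M(X)^\vee$, if $X$ is smooth or if $k$ has characteristic zero; see \cite{Voevodsky}.

Let $\Hmo(k)$ be the category obtained from small $k$-linear dg categories by inverting the derived Morita equivalences. Perfect complexes provide a contravariant functor $X\mapsto\perf(X)$ from $\Sch(k)$ to $\Hmo(k)$.

Let $\cM$ be an $R$-linear additive symmetric monoidal category with direct sums. An invertible object $\cO$ of $\cM$ determines a monoid $\oplus_{m\in\bbZ}\cO^{\otimes m}$, a category of right modules $\Mod(\oplus_m\cO^{\otimes m})$, and a free module functor $\gamma$ from $\cM$ to that category. In $\DM(k;R)$ we abbreviate $P:=\oplus_m\bbT^{\otimes m}$.

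\begin{definition}[{\cite[Def.~1.1]{Tabuada}}]\label{def:realization}
An $R$-linear lax $\otimes$-functor $H\colon\DM(k;R)\to\cM$ with $H(P)\simeq\oplus_mH(\bbT)^{\otimes m}$ is called a \emph{mixed realization}. Its \emph{modification} is the functor $\mathrm{H}\colon X\mapsto\gamma H(M(X)^\vee)$.
\end{definition}

We take the condition on $H$ in the sense in which it is used in \cite[\S6]{Tabuada}: the isomorphism is one of monoids, and the functor which $H$ then induces on modules commutes with base change. That is, we have
\begin{equation}\label{eq:basechange}
H'\colon\Mod(P)\too\Mod(\oplus_mH(\bbT)^{\otimes m})\,,\qquad H'\circ\gamma\simeq\gamma\circ H\,.
\end{equation}
Commutation with $\gamma$ is automatic for $\otimes$-functors, hence for all the examples of \cite[\S2]{Tabuada} (Nori, de Rham, Betti, \'etale, Hodge, and so on). Weaker readings of the definition are discussed in Remark~\ref{rk:reading}. Our aim is a simple proof of the following result, which originates in an idea of Kontsevich \cite{Kontsevich}.

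\begin{theorem}[{Tabuada \cite[Thm.~1.2]{Tabuada}}]\label{thm:main}
For every mixed realization $H$ there is a functor $H^{\mathrm{nc}}$ such that the triangle
$$
\xymatrix{
\Sm(k)^\op\ar[d]_-{\perf}\ar[rr]^-{\mathrm{H}}&&\Mod(\oplus_mH(\bbT)^{\otimes m})\\
\Hmo(k)\ar[urr]_-{H^{\mathrm{nc}}}&&
}
$$
commutes up to natural isomorphism. If $k$ has characteristic zero, one may put $\Sch(k)$ in place of $\Sm(k)$.
\end{theorem}

\section{The periodic motive of a dg category}\label{sec:formula}

A dg category $\cA$ defines a presheaf of spectra on $\Sm(k)$,
$$K_\cA(Y):=KH(\cA\otimes\perf(Y))\,,$$
where $KH$ is homotopy $K$-theory. Like any presheaf, $K_\cA$ has a motive $M(K_\cA)$, because $Y\mapsto M(Y)$ extends to presheaves by colimits. The line bundle $\cO(1)$ on $\bbP^1$ yields a Bott map $\beta\colon M(K_\cA)\otimes\bbT\to M(K_\cA)$; see \S\ref{sub:Bott}. We invert it:
\begin{equation}\label{eq:formula}
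F(\cA):=\colim\Big(M(K_\cA)\stackrel{\beta}{\too}M(K_\cA)\otimes\bbT^{\otimes(-1)}\stackrel{\beta}{\too}M(K_\cA)\otimes\bbT^{\otimes(-2)}\stackrel{\beta}{\too}\cdots\Big)\,.
\end{equation}
Theorem~\ref{thm:main} is an immediate consequence of its universal case:

\begin{theorem}\label{thm:universal}
Formula \eqref{eq:formula} defines a functor $F\colon\Hmo(k)\to\Mod(P)$, and
$$F(\perf(X))\simeq\gamma(M(X)^\vee)$$
naturally in $X\in\Sm(k)$. In characteristic zero this holds naturally in $X\in\Sch(k)$.
\end{theorem}

Two observations keep the proof short. First, a $P$-module in the triangulated category $\DM(k;R)$ is just a motive $N$ with an isomorphism $N\otimes\bbT\simeq N$. Hence the Bott map is the only part of the multiplicative structure of $K$-theory that we need. Second, there is no need to show that $K_\cA$ is \emph{represented} by a motive. We simply \emph{take} its motive, and duality reduces the computation for $\perf(X)$ to the case of a point.

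\begin{remark}[Earlier proofs]
The proof in \cite{Tabuada} passes through noncommutative mixed motives. It rests on the embedding of $\KGL_R$-modules into that category \cite{Bridge}, on a strictly commutative model of the $K$-theory spectrum $\KGL$, on the Chern character isomorphism $\KGL_R\simeq\oplus_m\mathrm{HZ}_R(m)[2m]$, and on the equivalence between motives and $\mathrm{HZ}_R$-modules \cite{RO}.

The work closest to ours is that of Blanc--Robalo--To\"en--Vezzosi \cite[\S3]{BRTV}, summarized in \cite[\S2.2]{TV}; the use of the presheaf $K_\cA$ is taken from them. They promote it to a $\KGL$-module by means of Robalo's noncommutative motivic spectra \cite{Robalo}, identify the module of $\perf(X)$ with the direct image of $\KGL_X$, and reach realizations through the Chern character, viewed as an equivalence of $E_\infty$-rings. Matsumoto's recent construction \cite[\S2]{Matsumoto} also goes through noncommutative motives, the Chern character, and modules over motivic cohomology. None of the four results listed in the preceding paragraph is used below.
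\end{remark}

\begin{remark}[Other sources]
The case of a point is a rational form of the motivic Snaith theorem \cite{GS,SO}, a theorem which was applied to regulators in \cite{BNT}. We include a direct proof. Its main step, Lemma~\ref{lem:Pic}, is not new: the idea goes back to Segal \cite{Segal1}, and the argument appears in Scholze's \cite[Prop.~8.5]{Scholze} for Berkovich motives, with the comment that it works in the classical setting too. For singular schemes we rely, as does \cite{Tabuada}, on the theorems of Hironaka, Haesemeyer and Voevodsky.
\end{remark}

\section{Preliminaries}

We use the language of $\infty$-categories, and write $\DM$ for the stable $\infty$-category with homotopy category $\DM(k;R)$. Let $\cP$ be the $\infty$-category of presheaves of spectra on $\Sm(k)$, with the sectionwise smash product $\otimes$. A presheaf of spaces $V$, for instance a smooth scheme, has a suspension spectrum $V_+\in\cP$. For $E\in\cP$ and $X\in\Sm(k)$, put
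$$E^X:=\uHom(X_+,E)=E(X\times-)\,,\qquad S:=\mathrm{fib}\big(\bbP^1_+\to\Spec(k)_+\big)\,.$$
Let $\Vect_n$ be the presheaf of groupoids of rank $n$ vector bundles, and $\Pic:=\Vect_1$.

\subsection{Motives}
We use the following standard facts about $\DM$ and the rational stable motivic homotopy category $\SH(k)_\bbQ$.
\begin{itemize}
\item[(M1)] Stabilization and adding transfers are colimit-preserving $\otimes$-functors
$$\cP\stackrel{\sigma}{\too}\SH(k)_\bbQ\stackrel{\rho}{\too}\DM\,.$$
Their composite $M$ sends $Y_+$ to $M(Y)$ and inverts the maps which are equivalences on Zariski stalks \cite{CD,Robalo}. We write $M(V)$ for $M(V_+)$.
\item[(M2)] An object $\mathbf{E}$ of $\SH(k)_\bbQ$ is a sequence $(E_r)_{r\geq0}$ of $\bbA^1$-invariant Nisnevich sheaves of rational spectra, with maps $E_r\otimes S\to E_{r+1}$ whose adjoints $E_r\to\uHom(S,E_{r+1})$ are equivalences \cite[\S2]{Robalo}. It has the canonical presentation $\mathbf{E}\simeq\colim_r\sigma(E_r)\otimes\sigma(S)^{\otimes(-r)}$. The object $\uHom(\sigma(X_+),\mathbf{E})$ is the sequence $(E_r^X)_r$, with the levelwise evaluation map.
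\item[(M3)] For $X\in\Sm(k)$, the object $\sigma(X_+)$ is dualizable (Riou \cite[Cor.~B.2]{LYZ}).
\item[(M4)] For $Y\in\Sm(k)$, the ring $\oplus_i\Hom(M(Y),\bbT^{\otimes i})$ is the Chow ring $CH^\ast(Y)_R$, and the projective bundle formula holds in $\DM$ \cite[Lectures 15 and 19]{MVW}. Moreover, $\bbP^\infty\to\Pic$ is a motivic equivalence \cite[\S4, Prop.~3.7]{MV}. Thus $M(\Pic)\simeq\oplus_{n\geq0}\bbT^{\otimes n}$, the projections being the powers $c^n$ of the first Chern class $c\colon M(\Pic)\to\bbT$.
\end{itemize}
We identify $M(S)$ with $\bbT$ by means of $x:=c_1(\cO(1))\colon M(\bbP^1)\to\bbT$.

\subsection{Homotopy $K$-theory}
Let $K:=K_k\in\cP$.
\begin{itemize}
\item[(K1)] The functor $KH$ on dg categories inverts derived Morita equivalences, and $KH(\perf(X))$ is Weibel's $KH(X)$ \cite{A1}. For $X,Y\in\Sch(k)$, the external product $\perf(X)\otimes\perf(Y)\to\perf(X\times Y)$ is a derived Morita equivalence \cite[Lem.~4.26]{Gysin}.
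\item[(K2)] The presheaf $K$ is Quillen's $K$-theory. It is an $\bbA^1$-invariant Nisnevich sheaf, and its stalk at a local ring $A$ is the spectrum associated with the $E_\infty$-space $\coprod_nB\GL_n(A)$. The line bundles $\cO$ and $\cO(1)$ induce an equivalence $K\oplus K\simeq K^{\bbP^1}$. See \cite{TT} and \cite[Chapters IV--V]{Weibel}.
\end{itemize}

\subsection{Abstract blow-ups}
Here $k$ has characteristic zero. An \emph{abstract blow-up square} is the cartesian square formed from a closed immersion $Z\to X$ and a proper map $X'\to X$ which is an isomorphism over $X\setminus Z$. We say that a functor $G$ from $\Sch(k)^\op$ to a stable $\infty$-category \emph{has descent} if $G(\emptyset)=0$ and $G$ takes these squares to cartesian squares.
\begin{itemize}
\item[(D1)] The functors $KH$ and $M(-)^\vee$ have descent; see \cite[Thm.~3.5]{Haesemeyer} and \cite[Prop.~4.1.3]{Voevodsky}.
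\item[(D2)] Give $\Sch(k)$ the topology generated by the abstract blow-up squares. Let $C$ and $G$ be presheaves of spectra on $\Sch(k)$. If the homotopy sheaves of $C$ vanish and $G$ has descent, then the mapping spectrum from $C$ to $G$ is zero. This is Voevodsky's theorem on cd-structures \cite[Thm.~3.4]{CHSW}, applied to the lower cd-structure of \cite[\S2]{cdh}.
\end{itemize}

\subsection{Bott objects}\label{sub:Bott}
A \emph{Bott object} of $\cP$ is an object $E$ with a map $\beta\colon E\otimes S\to E$. A Bott object of $\DM$ is an object $N$ with a map $\beta\colon N\otimes\bbT\to N$. These form stable $\infty$-categories $\Bott(\cP)$ and $\Bott(\DM)$. Limits, colimits and equivalences are detected on underlying objects. For any object $D$, the adjoint functors $D\otimes-$ and $\uHom(D,-)$ act on Bott objects. An example in $\DM$ is $P$, with the shift $\bbT^{\otimes m}\otimes\bbT\simeq\bbT^{\otimes(m+1)}$.

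For $N\in\Bott(\DM)$, the map $\beta$ is itself a morphism $(N\otimes\bbT,\beta\otimes\bbT)\to(N,\beta)$. We can therefore form the Bott object
$$N[\beta^{-1}]:=\colim\big(N\to N\otimes\bbT^{\otimes(-1)}\to N\otimes\bbT^{\otimes(-2)}\to\cdots\big)\,.$$
Its structure map moves the telescope by one step, so it is invertible. By (M1) we obtain an exact functor
$$L\colon\Bott(\cP)\too\Bott(\DM)\,,\qquad L(E):=M(E)[\beta^{-1}]\,,$$
together with an equivalence, natural in $X\in\Sm(k)$ and in $E$,
\begin{equation}\label{eq:linear}
L(X_+\otimes E)\simeq M(X)\otimes L(E)\,.
\end{equation}

A Bott object of $\DM$ with $\beta$ invertible gives, functorially, a $P$-module in $\DM(k;R)$: the summand $\bbT^{\otimes m}$ acts by the $m^{\mathrm{th}}$ iterate of $\beta$, for every $m\in\bbZ$. The Bott object $D\otimes P$ gives the free module $\gamma(D)$.

Finally, let $\cA$ be a dg category. The dg functors
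$$-\boxtimes\cO(1)\colon\perf(Y)\too\perf(Y\times\bbP^1)$$
induce a map $K_\cA\to K_\cA^{\bbP^1}$. We restrict its adjoint $K_\cA\otimes\bbP^1_+\to K_\cA$ to $K_\cA\otimes S$. This makes $K_\cA$ a Bott object, functorially in $\cA$.

\section{Proof of Theorem \ref{thm:universal}}

Formula \eqref{eq:formula} reads $F(\cA)=L(K_\cA)$. By \S\ref{sub:Bott}, this is a functor from dg categories to $\Mod(P)$. Tensor products over a field preserve derived Morita equivalences, so (K1) shows that $F$ descends to $\Hmo(k)$. It remains to construct a natural equivalence
\begin{equation}\label{eq:goal}
L(K_{\perf(X)})\simeq M(X)^\vee\otimes P\qquad\text{in }\Bott(\DM)\,.
\end{equation}
We treat in turn the point, smooth schemes, and singular schemes.

\smallbreak\noindent\textbf{Step (i): the point.}
Call a map of presheaves an \emph{$M$-equivalence} if $M$ inverts it. By (M1), the $M$-equivalences of presheaves of spaces contain the stalkwise equivalences and are closed under colimits and finite products.

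\begin{lemma}\label{lem:Pic}
The map $\Pic_+\to K$, which sends a line bundle to its class, is an $M$-equivalence.
\end{lemma}

\begin{proof}
Let $U$ be the scheme of ordered decompositions $\cO^n=\cL_1\oplus\cdots\oplus\cL_n$ into line bundles, with its action of the symmetric group $\fS_n$. We first show that $U_{h\fS_n}\to\Spec(k)$ is an $M$-equivalence. The scheme $U$ is a Zariski locally trivial bundle of affine spaces over the flag variety, and the latter is an iterated projective bundle. By (M4), $M(U)$ is a finite sum of powers of $\bbT$, and $CH^\ast(U)_R$ is generated by the classes $c_1(\cL_j)$. Their elementary symmetric functions vanish, being the Chern classes of $\cO^n$. Hence the idempotent $e:=\frac{1}{n!}\sum_{g\in\fS_n}g$ of $M(U)$ kills $CH^i(U)_R$ for $i>0$ and fixes $CH^0(U)_R=R$. So does the idempotent $M(U)\to M(\Spec(k))\to M(U)$ given by a rational point. A map into a finite sum of powers of $\bbT$ is determined by its effect on Chow groups, so the two idempotents agree. Since $M(U)_{h\fS_n}$ is the image of $e$, the claim follows.

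Next, we show that the direct sum map
$$\pi_n\colon(\Pic^{\times n})_{h\fS_n}\too\Vect_n$$
is an $M$-equivalence. The inclusion of the trivial bundles $B\GL_n\to\Vect_n$ is a stalkwise equivalence, so we may pull $\pi_n$ back to $B\GL_n$. This presheaf is the colimit of the bar construction $[q]\mapsto\GL_n^{\times q}$, and colimits of presheaves of spaces commute with pullback. It therefore suffices to treat the pullback of $\pi_n$ to $\GL_n^{\times q}$. That is the projection $\GL_n^{\times q}\times U_{h\fS_n}\to\GL_n^{\times q}$, an $M$-equivalence by the first paragraph.

Together, the $\pi_n$ form an $M$-equivalence of presheaves of $E_\infty$-spaces
$$\coprod_{n\geq0}(\Pic^{\times n})_{h\fS_n}\too\coprod_{n\geq0}\Vect_n\,,$$
whose source is free on $\Pic$. The spectrum associated with an $E_\infty$-space $V$ is $\colim_r\Sigma^{-r}\Sigma^\infty B^rV$, and the iterated bar construction $B^rV$ is a colimit of finite powers of $V$ \cite{Segal2}. The induced map of presheaves of spectra is therefore an $M$-equivalence as well. Its source is $\Pic_+$, by the Barratt--Priddy--Quillen theorem \cite[\S3]{Segal2}. Its target maps to $K$ by a stalkwise equivalence, by (K2).
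\end{proof}

\begin{proposition}\label{prop:point}
There is an equivalence of Bott objects $L(K)\simeq P$.
\end{proposition}

\begin{proof}
Let $\mu\colon\Pic\times\bbP^1\to\Pic$ be adjoint to $-\boxtimes\cO(1)$. Restricting $\mu_+$ to $\Pic_+\otimes S$ makes $\Pic_+$ a Bott object and $\Pic_+\to K$ a map of Bott objects. By Lemma~\ref{lem:Pic}, it is enough to compute $L(\Pic_+)$. Since the first Chern class is additive and $x^2=0$,
$$\mu^\ast(c^{n+1})=(c+x)^{n+1}=c^{n+1}+(n+1)\,c^nx\,.$$
Classes pulled back from the first factor vanish on $M(\Pic)\otimes M(S)$. So, in the decomposition $M(\Pic)\simeq\oplus_{n\geq0}\bbT^{\otimes n}$ of (M4), $\beta$ maps $\bbT^{\otimes n}\otimes\bbT$ to $\bbT^{\otimes(n+1)}$ by multiplication by $n+1$, and its other components are zero. Dividing the $n^{\mathrm{th}}$ summand by $n!$ identifies $M(\Pic)$ with the Bott subobject $\oplus_{m\geq0}\bbT^{\otimes m}$ of $P$. The telescope of the latter consists of the objects $\oplus_{m\geq-r}\bbT^{\otimes m}$ and their inclusions. Its colimit is $P$.
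\end{proof}

\smallbreak\noindent\textbf{Step (ii): smooth schemes.}
Let $X\in\Sm(k)$. By (K1), the Bott object $K_{\perf(X)}$ is naturally equivalent to $K^X$. Apply $L$ to the evaluation map $X_+\otimes K^X\to K$. Using \eqref{eq:linear} and adjunction, we get a natural transformation of functors $\Sm(k)^\op\to\Bott(\DM)$,
$$\theta_X\colon L(K^X)\too\uHom(M(X),L(K))\simeq M(X)^\vee\otimes L(K)\,.$$

\begin{proposition}\label{prop:smooth}
The map $\theta_X$ is an equivalence.
\end{proposition}

\begin{proof}
This can be checked on underlying motives. We may replace $K$ by $K_\bbQ$, since rationalization commutes with $(-)^X$ and does not change motives. The presheaf $\uHom(S,K)$ is the cofiber of the pullback map $K\to K^{\bbP^1}$. Hence, by (K2), the adjoint $K\to\uHom(S,K)$ of $\beta$ is an equivalence, and the constant sequence $(K_\bbQ,K_\bbQ,\ldots)$ with structure maps $\beta$ is an object $\mathbf{E}$ of $\SH(k)_\bbQ$.

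Apply $\rho$ to the canonical presentations (M2) of $\mathbf{E}$ and of $\uHom(\sigma(X_+),\mathbf{E})$. The results are the telescopes defining $L(K)$ and $L(K^X)$. As evaluation is levelwise, $\theta_X$ becomes the canonical map
$$\rho\,\uHom(\sigma(X_+),\mathbf{E})\too\uHom(\rho\sigma(X_+),\rho\,\mathbf{E})\,.$$
This is an equivalence because $\rho$ is a $\otimes$-functor and $\sigma(X_+)$ is dualizable (M3).
\end{proof}

Propositions~\ref{prop:point} and~\ref{prop:smooth} give \eqref{eq:goal} on $\Sm(k)$.

\smallbreak\noindent\textbf{Step (iii): singular schemes.}
Assume that $k$ has characteristic zero. We use the following standard comparison lemma.

\begin{lemma}\label{lem:Kan}
Let $\cC$ be a stable $\infty$-category with limits. A functor $G\colon\Sch(k)^\op\to\cC$ which has descent is the right Kan extension of its restriction to $\Sm(k)^\op$.
\end{lemma}

\begin{proof}
We must show that $G(X)\to\lim_{Y\to X}G(Y)$ is an equivalence, the limit being taken over the smooth $k$-schemes $Y$ mapping to $X$. By taking mapping spectra out of the objects of $\cC$, we may assume that $G$ is a presheaf of spectra. Let $C$ be the cofiber of $\colim_{Y\to X}Y_+\to X_+$ in presheaves of spectra on $\Sch(k)$. It vanishes on smooth schemes, because the restriction of $X$ to $\Sm(k)$ is the colimit of the representable presheaves mapping to it. By resolution of singularities \cite{Hironaka} and noetherian induction, every object of $\Sch(k)$ is covered by smooth schemes in the topology of (D2). So the homotopy sheaves of $C$ vanish. By (D2), the mapping spectrum from $C$ to $G$ is zero, and this spectrum is the fiber of the map in question.
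\end{proof}

Both sides of \eqref{eq:goal} are functors $\Sch(k)^\op\to\Bott(\DM)$. The right side has descent by (D1). For the left side, note that $K_{\perf(X)}(Y)\simeq KH(X\times Y)$ by (K1), and that $-\times Y$ preserves abstract blow-up squares. Thus $X\mapsto K_{\perf(X)}$ has descent by (D1), and so does its composite with the exact functor $L$. By Lemma~\ref{lem:Kan}, the natural equivalence \eqref{eq:goal} extends from $\Sm(k)$ to $\Sch(k)$. Theorem~\ref{thm:universal} is proved.

\section{Proof of Theorem \ref{thm:main}}

Put $H^{\mathrm{nc}}:=H'\circ F$. Theorem~\ref{thm:universal} and \eqref{eq:basechange} give
$$H^{\mathrm{nc}}(\perf(X))\simeq H'\gamma(M(X)^\vee)\simeq\gamma H(M(X)^\vee)=\mathrm{H}(X)\,,$$
naturally in $X\in\Sm(k)$, and naturally in $X\in\Sch(k)$ in characteristic zero. \qed

\begin{remark}[Additivity]
The functor $\cA\mapsto K_\cA$ sends semi-orthogonal decompositions to direct sums and inverts $\cA\to\cA\otimes k[t]$, because $KH$ does \cite{A1}. By \eqref{eq:formula}, the same is true of $F$ and of $H^{\mathrm{nc}}$. So our functor, like that of \cite[\S3]{Tabuada}, is an $\bbA^1$-homotopy invariant additive invariant.
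\end{remark}

\begin{remark}[On Definition~\ref{def:realization}]\label{rk:reading}
(i) A bare isomorphism of objects $H(P)\simeq\oplus_mH(\bbT)^{\otimes m}$ would not suffice for Theorem~\ref{thm:main}. Take $R=\bbQ$ and let $H(N):=\oplus_{m\geq0}\Hom(\bbT^{\otimes m},N)$, with values in vector spaces. Both objects then have countably infinite dimension. The $\bbQ[t^{\pm1}]$-modules $\mathrm{H}(\bbP^1)$ and $\mathrm{H}(\Spec(k\times k))$ are free of ranks $1$ and $2$. But the exceptional pair $(\cO,\cO(1))$ exhibits $k\times k$ as a retract of $\perf(\bbP^1)$ in $\Hmo(k)$, so no $H^{\mathrm{nc}}$ exists.

(ii) If $\cM$ has cokernels, commutation with base change need not be assumed. It is enough that the isomorphism of monoids carry each $H(\bbT^{\otimes m})$ onto $H(\bbT)^{\otimes m}$. In that case $H(N)\otimes H(\bbT)\to H(N\otimes\bbT)$ is invertible for every $N$, the inverse coming from the action of $H(\bbT^{\otimes(-1)})$. On geometric motives, $\gamma H$ therefore factors through the orbit category of $-\otimes\bbT$. By compactness, this orbit category is the full subcategory of $\Mod(P)$ on the modules $\gamma(N)$ with $N$ geometric. Since $\Mod(\oplus_mH(\bbT)^{\otimes m})$ is cocomplete, we may take for $H'$ the left Kan extension from this subcategory. Then $H'\gamma\simeq\gamma H$ on geometric motives, which is all that the proof uses. A lax functor which fails \eqref{eq:basechange} and whose target lacks cokernels is covered neither here nor by the argument of \cite{Tabuada}.
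\end{remark}

\end{document}
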